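\documentclass[reqno,12pt]{amsart}
\usepackage[a4paper,margin=.9in]{geometry}
\usepackage{amsmath,amsthm,thmtools,amssymb,mathtools,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Se}{\mathrm{Se}}
\newcommand{\Cu}{\mathrm{Cu}}
\newcommand{\Leg}{\mathfrak{L}}
\newcommand{\Car}{\mathcal{C}}
\newcommand{\Mat}{\mathsf{M}}
\newcommand{\ang}{\mathsf{h}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\ba}{\mathbf{a}}

\begin{document}
\title[Gradient Flow along the Cut Locus]{On the Gradient Flow along the Cut Locus of Submanifolds of a Finsler Manifold}
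\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The gradient curves of the distance function from a submanifold continue the minimizing geodesics into the cut locus. For a Riemannian metric, such a curve is determined by its initial point. We prove that, in dimension at least four, a Finsler metric has this property for every compact submanifold if and only if it is a Randers metric. For any other metric, there is a smooth sphere whose cut locus contains a continuum of gradient curves issuing from one point. This gives a negative answer to the uniqueness question for the singular characteristics of Khanin and Sobolevski (\emph{Archive for Rational Mechanics and Analysis}, 2016). We also determine the Minkowski spaces in which gradient flows of convex functions are unique: they are the planes and the spaces whose unit ball is an ellipsoid.
\end{abstract}

\maketitle
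\frenchspacing

\section{Introduction}\label{sec:introduction}

Let $N$ be a compact submanifold of a complete Riemannian manifold $M$. A geodesic leaving $N$ orthogonally is a curve of steepest ascent for the distance function $d(N,\cdot)$ until it meets the \emph{cut locus} $\Cu(N)$. There the geodesic is about to stop minimizing, but the steepest ascent can be continued. The distance function is semiconcave, and a semiconcave function on a Riemannian manifold has exactly one gradient curve from each point. The resulting flow is a basic tool. Lieutier \cite{Lie04}, and Albano, Cannarsa, Nguyen and Sinestrari \cite{ACNS13}, used it to find the homotopy type of the singular set of a distance function. Its role in comparison geometry is surveyed in \cite{Pet07}.

Much of the theory of cut loci extends to Finsler manifolds. Bhowmick and Prasad \cite{BP24} showed that $\Cu(N)$ is the closure of the \emph{separating set} $\Se(N)$, which consists of the points joined to $N$ by several minimizing geodesics. They also studied the deformation of $M\setminus N$ along these geodesics, which stops at the cut locus. Cannarsa, Cheng and Fathi \cite{CCF21} obtained homotopy equivalences for general Tonelli Hamiltonians, using Lax--Oleinik operators in place of a gradient flow. What has been missing is the flow inside the cut locus. Gradient curves exist on every Finsler manifold, but the Riemannian proof of their uniqueness differentiates the distance between two of them, and it needs an inner product that does not depend on the direction.

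This uniqueness problem has been raised in two fields. In the theory of Hamilton--Jacobi equations, it asks how a particle moves once it has entered a shock. Albano and Cannarsa \cite{AC02} introduced generalized characteristics for this purpose. These solve a convexified differential inclusion, and need not be unique \cite{CY09}. Following Bogaevsky \cite{Bog06}, Khanin and Sobolevski \cite{KS16} singled out one canonical velocity at every point of a shock, and proved that trajectories with this velocity exist. They are now called \emph{strict singular characteristics}. Uniqueness holds for Hamiltonians quadratic in the momentum, and Cannarsa and Cheng \cite{CC21a} have a uniqueness theorem in the plane. The general case is left open in \cite{KS16}; see also \cite{CC21b,CCHW24}. In analysis on metric spaces \cite{AGS08}, the question is whether the gradient flow of a convex function is unique when the norm is not Euclidean. Ohta and Sturm \cite{OS12} showed that such flows need not be contractive. Nonuniqueness is known for more general doubly nonlinear equations \cite{CV90}, but to our knowledge the case of a smooth, strongly convex norm on $\R^n$ has remained undecided.

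We show that uniqueness fails for every Finsler metric outside one classical family. Recall that a Finsler metric is a \emph{Randers metric} if each of its unit tangent spheres is an ellipsoid, not necessarily centered at the origin. A reversible Randers metric is Riemannian.

\begin{thmA}[\autoref{thm:cutLocus}]\label{thmA:cut}
Let $(M,F)$ be a Finsler manifold of dimension $n\ge4$, where $F$ is not a Randers metric. Then there are a smoothly embedded $(n-1)$-sphere $N\subset M$, a point $x_0\in\Se(N)$, and gradient curves
\[\gamma_\mu:[0,t_0]\to\Se(N),\qquad -1\le\mu\le1,\]
of $d(N,\cdot)$, which all start at $x_0$ and whose images are otherwise pairwise disjoint.
\end{thmA}

The exception is a real one, and the next theorem gives the complete picture for semiconcave functions.

\begin{thmA}[\autoref{thm:uniqueness} and \autoref{thm:concave}]\label{thmA:classification}
For a Finsler manifold $(M,F)$ of dimension $n\ge2$, the following are equivalent.
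\begin{enumerate}
\item Either $n=2$, or $F$ is a Randers metric.
\item For every locally semiconcave function on an open subset of $M$, gradient curves are determined by their initial points.
\end{enumerate}
If $(M,F)$ is a Minkowski space and (1) fails, then uniqueness already fails for a concave function of class $C^1$.
\end{thmA}

Thus, for $n\ge4$, the distance functions from all compact submanifolds have a well-defined gradient flow exactly when $F$ is a Randers metric. Among reversible metrics, this property characterizes the Riemannian ones. \autoref{thmA:cut} also answers the question of Khanin and Sobolevski, with smooth data.

\begin{thmA}[\autoref{thm:HJ}]\label{thmA:HJ}
For each $n\ge4$, there are a smooth Tonelli Hamiltonian $\mathcal H=\mathcal H(p)$ on $\R^n$ and a smooth initial datum, such that the viscosity solution of $\partial_tu+\mathcal H(d_xu)=0$ has a continuum of strict singular characteristics issuing from one point.
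\end{thmA}

Here is the mechanism behind the examples. Two nearby gradient curves of a concave function approach each other in the inner product attached to their velocity, but this inner product changes as the velocity moves. We let the velocity run around a small three-cusped curve of size $\theta$, while the separation of the two curves stays perpendicular to that motion. In one turn, the Cartan tensor increases the separation by a relative amount of order $\theta$. Concavity only requires the slope of the function to drop by order $\theta^2$. A sequence of turns with $\sum\theta=\infty$ and $\sum\theta^2<\infty$ can therefore pull apart two curves that start together. The gain is measured by the trace-free part of the Cartan tensor, which vanishes precisely in case (1) of \autoref{thmA:classification}.

One case is not settled here. We do not know whether \autoref{thmA:cut} holds for $n=3$, where our examples are semiconcave functions but not distance functions.

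\subsection*{Conventions} Manifolds are smooth, connected and without boundary. Finsler metrics are smooth off the zero section, strongly convex and forward complete, and need not be reversible. Gradient curves are ascending, so the gradient flow of a convex function $f$ corresponds to $u=-f$. The letters $c,C$ denote positive constants that may change from line to line.

\subsection*{Organization of the paper} \autoref{sec:preliminaries} recalls the Matsumoto torsion and the basic facts on semiconcave functions. In \autoref{sec:gradient}, we define gradient curves and derive their first properties. \autoref{sec:main} contains the main results. We first prove uniqueness for Randers metrics and surfaces. We then construct a ribbon of curves with a common initial point, and realize it by a concave function and by a distance function.

\section{Preliminaries on Finsler Geometry}\label{sec:preliminaries}

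Our references for this section are \cite{CS05,Oht21} for Finsler geometry and \cite{CS04} for semiconcave functions.

\subsection{Finsler Metric}
For a nonzero tangent vector $\bv$, the \emph{fundamental tensor} $g_\bv$ is the fiberwise Hessian of $L=\frac12F^2$ at $\bv$. The \emph{Cartan tensor} $\Car_\bv$ is one half of the fiberwise derivative of $g_\bv$. It is symmetric, and vanishes whenever one argument equals $\bv$. Let $F^*$ be the dual norm, and put $H=\frac12(F^*)^2$. The \emph{Legendre transformation} is given by $\Leg(\bv)=g_\bv(\bv,\cdot)$ and $\Leg(0)=0$. We have $F^*(\Leg\bv)=F(\bv)$, and
\begin{equation}\label{eq:young}
\langle p,\bv\rangle\le L(\bv)+H(p),\quad\text{with equality if and only if }p=\Leg(\bv).
\end{equation}

\subsubsection{Matsumoto Torsion}
Write $\ell_\bv=g_\bv(\bv,\cdot)/F(\bv)$ for the fiberwise differential of $F$, and $\ang_\bv=g_\bv-\ell_\bv\otimes\ell_\bv$ for the \emph{angular metric}. Let $J_\bv$ be the $g_\bv$-trace of $\Car_\bv$, divided by $n+1$. In a chart, $2J_\bv$ is the fiberwise differential of the function
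\[\varpi(\bv)=\tfrac1{n+1}\log\det g_\bv .\]

\begin{defn}\label{defn:matsumoto}
The \emph{Matsumoto torsion} is the symmetric $3$-tensor determined by
\[\Mat_\bv(\bw,\bw,\bw)=\Car_\bv(\bw,\bw,\bw)-3J_\bv(\bw)\,\ang_\bv(\bw,\bw).\]
\end{defn}

It vanishes whenever one argument equals $\bv$. On the $g_\bv$-orthogonal complement $\bv^\perp$, it is the trace-free part of $\Car_\bv$. In particular $\Mat\equiv0$ for $n=2$.

\begin{thm}[Matsumoto--H\=oj\=o \cite{MH78}; see also \cite{CS05}]\label{thm:MH}
For $n\ge3$, we have $\Mat\equiv0$ if and only if $F$ is a Randers metric.
\end{thm}

\begin{lemma}\label{lemma:harmonic}
Suppose $\Mat_\bv\ne0$. Then there are $g_\bv$-orthonormal vectors $\be_1,\be_2\in\bv^\perp$ such that, for $\be(\tau)=\cos\tau\,\be_1+\sin\tau\,\be_2$, the trigonometric polynomial $\Gamma(\tau)=\Car_\bv(\be,\be,\be)$ has a nonzero third harmonic.
\end{lemma}
\begin{proof}
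On $\bv^\perp$, the cubic form $\Car_\bv$ is not divisible by the quadratic form $g_\bv$, which is square-free. Hence $\Car_\bv(\bw,\bw,\bw)\ne0$ for some null vector $\bw$ of the complexification. After scaling, $\bw=\be_1+i\be_2$ with $\be_1,\be_2$ orthonormal. The coefficient of $e^{-3i\tau}$ in $\Gamma$ is $\frac18\Car_\bv(\bw,\bw,\bw)$.
\end{proof}

\subsection{Semiconcave Functions}
A function $u$ is \emph{locally semiconcave} if, in charts, $u-\frac\kappa2|x|^2$ is locally concave for some $\kappa$. Its \emph{superdifferential} $D^+u(x)$ consists of the differentials at $x$ of the smooth functions touching $u$ from above at $x$. This set is nonempty, compact and convex, and depends upper semicontinuously on $x$. For $p\in D^+u(x)$ and $y$ near $x$, we have
\begin{equation}\label{eq:semiconcave}
u(y)\le u(x)+\langle p,y-x\rangle+\tfrac\kappa2|y-x|^2 .
\end{equation}
The mollifications $u_k$ of $u$ in a chart satisfy $D^2u_k\le\kappa I$. If $x_k\to x$, then every limit point of $du_k(x_k)$ lies in $D^+u(x)$.

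\subsection{Cut Locus of a Submanifold}
Let $N\subset M$ be a compact submanifold. An \emph{$N$-segment} is a unit-speed geodesic that starts on $N$ and realizes the distance from $N$ to its endpoint. The \emph{cut locus} $\Cu(N)$ consists of the endpoints of $N$-segments that cannot be extended as $N$-segments. The \emph{separating set} $\Se(N)\subset\Cu(N)$ consists of the common endpoints of at least two $N$-segments. We shall use the fact that an $N$-geodesic does not minimize past a focal point \cite[Lemma 4.4]{BP24}.

The function $d(N,\cdot)$ is locally semiconcave on $M\setminus N$. Indeed, near a point $x\notin N$, it is the minimum of the compact family of smooth functions $d(N,y)+d(y,\cdot)$, where $y$ runs over a small sphere around $x$.

\section{Gradient Curves}\label{sec:gradient}

Let $u$ be locally semiconcave. Denote by $p_u(x)$ the unique minimizer of $H$ on $D^+u(x)$, and set $\nabla u(x)=\Leg^{-1}(p_u(x))$.

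\begin{defn}\label{defn:gradientCurve}
A \emph{gradient curve} of $u$ is a locally Lipschitz curve $\gamma$ such that $\Leg(\dot\gamma(t))\in D^+u(\gamma(t))$ for almost every $t$.
\end{defn}

The next proposition is standard (compare \cite{AGS08,CCHW24}). We include the short proof.

\begin{prop}\label{prop:basic}
Let $\gamma:[0,t_0]\to M$ be a curve in the domain of $u$.
\begin{enumerate}
\item If $\gamma$ is a gradient curve, then $\dot\gamma=\nabla u(\gamma)$ and $(u\circ\gamma)'=F(\dot\gamma)^2$ almost everywhere.
\item If $\gamma$ is a gradient curve, then at \emph{every} $t<t_0$ its right derivative exists and equals $\nabla u(\gamma(t))$.
\item A gradient curve with $\nabla u(\gamma(0))=0$ is constant.
\item If $\gamma$ lies in a chart and is a uniform limit of gradient curves $\gamma_k$ of the mollifications $u_k$, then $\gamma$ is a gradient curve of $u$.
\end{enumerate}
\end{prop}
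\begin{proof}
For any Lipschitz curve, at times when both $\gamma$ and $u\circ\gamma$ are differentiable, \eqref{eq:semiconcave} gives
\begin{equation}\label{eq:chain}
(u\circ\gamma)'=\langle q,\dot\gamma\rangle\quad\text{for all }q\in D^+u(\gamma).
\end{equation}
If $p=\Leg(\dot\gamma)$ lies in $D^+u(\gamma)$, then $H(q)\ge H(p)+\langle q-p,\dot\gamma\rangle=H(p)$ for all such $q$. This proves (1).

For (2), we may take $t=0$. Put $x=\gamma(0)$ and $\bw_s=(\gamma(s)-x)/s$. By (1), the upper semicontinuity of $D^+u$, and Jensen's inequality,
\[u(\gamma(s))-u(x)=\int_0^s\big(L(\dot\gamma)+H(p_u(\gamma))\big)\,dt\ge s\big(L(x,\bw_s)+H(p_u(x))\big)-o(s).\]
By \eqref{eq:semiconcave}, the left side is at most $s\langle p_u(x),\bw_s\rangle+o(s)$. The vectors $\bw_s$ are bounded, and by \eqref{eq:young} their only limit point is $\nabla u(x)$.

In (3), we have $0\in D^+u(x)$. For small $s$, part (1) and \eqref{eq:semiconcave} give
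\[\frac cs|\gamma(s)-x|^2\le u(\gamma(s))-u(x)\le\frac\kappa2|\gamma(s)-x|^2 .\]
So $\gamma(s)=x$ for small $s$, and hence for all $s$.

For (4), pass to the limit in the identity $u_k(\gamma_k(t_0))-u_k(\gamma_k(0))=\int(L(\dot\gamma_k)+H(du_k))\,dt$. Lower semicontinuity of the action and Fatou's lemma give
\[u(\gamma(t_0))-u(\gamma(0))\ge\int_0^{t_0}\big(L(\dot\gamma)+H(p_u(\gamma))\big)\,dt .\]
The left side equals $\int\langle p_u(\gamma),\dot\gamma\rangle\,dt$ by \eqref{eq:chain}. So equality holds in \eqref{eq:young} almost everywhere.
\end{proof}

\begin{remark}
By (4), a gradient curve starts at every point. By (1) and (2), gradient curves are the same as the curves of maximal slope of $-u$. For $u=d(N,\cdot)$, they are the strict characteristics of the equation $H(du)=\frac12$, and outside the cut locus they follow the $N$-segments.
\end{remark}

\section{Main Results}\label{sec:main}

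\subsection{Uniqueness for Randers Metrics and Surfaces}
The key point is an estimate for smooth functions that uses no lower bound on the Hessian.

\begin{lemma}\label{lemma:lipschitz}
Suppose $\Mat\equiv0$. Fix a chart, a compact set $\mathcal K$ of nonzero tangent vectors over it, and a number $\kappa$. Let $u$ be smooth with $D^2u\le\kappa I$, and let $\gamma:[0,t_0]\to M$, with $t_0\le1$, be a gradient curve with $\dot\gamma\in\mathcal K$. Then every solution $Y$ of the linearized equation along $\gamma$ satisfies $|Y(t)|\le C|Y(0)|$, where $C$ depends only on $F$, $\mathcal K$ and $\kappa$.
\end{lemma}
\begin{proof}
Put $\bv=\dot\gamma$ and $S=\kappa I-D^2u\ge0$. All tensors are evaluated at $\bv$. Differentiating the equation $\Leg(\bv)=du$ in time and along a variation, we get
\[g(\dot\bv,\cdot)=-S(\bv,\cdot)+O(1),\qquad g(\dot Y,\cdot)=-S(Y,\cdot)+O(|Y|).\]
Consequently,
\begin{equation}\label{eq:twoDerivatives}
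\frac d{dt}L(\bv)=-S(\bv,\bv)+O(1),\qquad \frac d{dt}g(\bv,Y)=-2S(\bv,Y)+O(|Y|).
\end{equation}
Set $\mathcal E=|S(\bv,Y)|\,|Y|+(1+S(\bv,\bv))|Y|^2$. By \eqref{eq:twoDerivatives}, the derivative of $\ell(Y)^2$ is $O(\mathcal E)$. Also $|Y|\,\ang(\dot\bv,Y)=O(\mathcal E)$. Since $\Mat=0$, we have
\[2\Car(\dot\bv,Y,Y)=2J(\dot\bv)\ang(Y,Y)+4J(Y)\ang(\dot\bv,Y)=\dot\varpi\,\ang(Y,Y)+O(\mathcal E).\]
Now $\frac d{dt}g(Y,Y)=2g(\dot Y,Y)+2\Car(\dot\bv,Y,Y)+O(|Y|^2)$, and so
\[\frac d{dt}\ang(Y,Y)=-2S(Y,Y)+\dot\varpi\,\ang(Y,Y)+O(\mathcal E).\]
The quantity $W=e^{-\varpi}\ang(Y,Y)+\ell(Y)^2$ is comparable to $|Y|^2$. By the Cauchy--Schwarz inequality for $S$,
\[\dot W\le-cS(Y,Y)+C\mathcal E\le C\big(1+S(\bv,\bv)\big)W .\]
The first identity of \eqref{eq:twoDerivatives} gives $\int_0^{t_0}S(\bv,\bv)\,dt\le C$, and Gr\"onwall's lemma concludes the proof.
\end{proof}

\begin{thm}\label{thm:uniqueness}
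Suppose $n=2$, or $F$ is a Randers metric. Then two gradient curves of a locally semiconcave function with the same initial point agree on their common domain.
\end{thm}
\begin{proof}
It is enough to prove uniqueness for a short time. By \autoref{prop:basic} (3), we may assume that the initial point $x$ satisfies $0\notin D^+u(x)$. Then, on a coordinate ball around $x$ and for $k$ large, the covectors $du_k$ stay in a fixed compact set that avoids the zero section. By \autoref{lemma:lipschitz}, the gradient flows of the $u_k$ are uniformly Lipschitz, for a short time and on a smaller ball. A subsequence converges to a Lipschitz local semiflow $\Phi_t$, whose trajectories are gradient curves of $u$ by \autoref{prop:basic} (4).

Let $\gamma$ be any gradient curve from $x$, and let $t_0$ be small. As in the error estimate for Lipschitz semigroups \cite[Theorem 2.9]{Bre00}, consider the Lipschitz curve $\zeta(t)=\Phi_{t_0-t}(\gamma(t))$. By \autoref{prop:basic} (2),
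\[|\zeta(t+s)-\zeta(t)|\le C\,|\gamma(t+s)-\Phi_s(\gamma(t))|=o(s)\quad\text{as }s\downarrow0 .\]
Hence $\zeta$ is constant, that is, $\gamma(t_0)=\Phi_{t_0}(x)$.
\end{proof}

\subsection{Construction of a Twisted Ribbon}\label{subsec:ribbon}
From now on, $n\ge3$ and $F$ is not a Randers metric. By \autoref{thm:MH}, there is a unit vector $\bv_0$, at some point $x_0$, with $\Mat_{\bv_0}\ne0$. Take a chart in which $x_0=0$, and take it to be affine if $M$ is a Minkowski space. We use $g_{\bv_0}$ as the Euclidean structure of the chart, and write $\Car=\Car_{\bv_0}$. Let $\be_1,\be_2,\be(\tau)$ and $\Gamma$ be as in \autoref{lemma:harmonic}, and put
\[E=\operatorname{span}\{\bv_0,\be_1,\be_2\}.\]
For $\bw$ in the plane of $\be_1,\be_2$, the function $f(\bw)=F(0,\bv_0+\bw)$ satisfies
\begin{equation}\label{eq:taylorF}
f(0)=1,\qquad df(0)=0,\qquad D^2f(\bw)=I+2\Car(\bw,\cdot,\cdot)+O(|\bw|^2).
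\end{equation}

Let $\Gamma_3\ne0$ be the third harmonic part of $\Gamma$, and choose a curve $\ba(\tau)$ in this plane with
\[\ba'=-\Gamma_3'\,\be' .\]
The right side has mean zero, so $\ba$ is $2\pi$-periodic. It is the three-cusped curve of the introduction, and $\ba'\perp\be$. Put $k(\tau)=2\Car(\ba,\be,\be')$. Integration by parts gives
\[\int_0^{2\pi}k=-\int_0^{2\pi}\Car(\ba',\be,\be)=\frac13\int_0^{2\pi}\Gamma_3'\,\Gamma'=\frac13\int_0^{2\pi}(\Gamma_3')^2>0 .\]
Denote the mean value of $k$ by $2\sigma>0$.

The parameter $\tau$ will tend to $+\infty$ as we approach $x_0$. For $\tau\ge1$, define
\begin{gather*}
\theta=\tau^{-2/3},\qquad T=\exp(-\tau^{1/4}),\qquad \lambda_0=\tfrac12-\tau^{-1/6},\\
b=\theta(\sigma-k),\qquad \varepsilon=\exp\int_1^\tau b .
\end{gather*}
These will be, in order, the amplitude of the velocity, the length of a turn, the slope, and the logarithmic derivative and size of the separation. Since $\log\varepsilon=-3\sigma\tau^{1/3}+O(1)$, we have
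\begin{equation}\label{eq:epsilon}
\varepsilon/T=O(\tau^{-j})\quad\text{for every }j.
\end{equation}
This estimate is the only place where we need $\Mat\ne0$.

For $z=(\tau,r)$, define the \emph{ribbon} $X$ and the vector field $V$ along it by
\[X(z)=\int_\tau^\infty T\,(\bv_0+\theta\ba)\,d\varsigma+rT\be,\qquad V(z)=\bv_0+\theta\ba-r(\be'+b\be).\]
Both take values in $E$, and $X$ is injective. A direct computation shows that
\begin{equation}\label{eq:trajectories}
\frac d{d\tau}X(\tau,\mu\varepsilon/T)=-T\,V(\tau,\mu\varepsilon/T)\quad\text{for every constant }\mu .
\end{equation}
Let $P(z)=\ell_{V(z)}$ be the fiberwise differential of $F$ at the vector $V(z)$ based at $X(z)$.

On a strip $\{\tau\ge\tau_1,\ |r|\le r_1\}$ with $\tau_1$ large and $r_1$ small, the functions $X_\tau/T$, $X_r/T$, $V$, $P$ and $T'/T$ are bounded together with all their derivatives. Moreover $|X|\le C\tau T$. Thus the dependence of $F$ on the base point only contributes errors that are smaller than every power of $\tau$.

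Write $X^*P=T(-A_1\,d\tau+A_2\,dr)$. We may assume $A_1\ge\frac12$, since $A_1=F(V)$ on $r=0$. The form $\lambda X^*P$ is closed if and only if
\[A_1\lambda_r+A_2\lambda_\tau+\big(\partial_rA_1+\partial_\tau A_2+A_2T'/T\big)\lambda=0 .\]
We solve this linear equation by characteristics, with $\lambda(\tau,0)=\lambda_0(\tau)$. On a smaller strip of the same kind, the solution is bounded together with all its derivatives. Put
\[p=\lambda P,\]
and let $U$ be the function with $dU=X^*p$ and $U\to0$ as $\tau\to\infty$. Then $|U|\le C\tau T$, and each derivative of $U$ is $O(T)$.

We now restrict to the thin region
\[\Sigma=\{\tau\ge\tau_0,\ |r|\le\tau^{-7}\}.\]
The number $\tau_0$ will be taken large, and \emph{no constant below depends on it}. For $z=(\tau,r)$ and $z'=(\tau',r')$ in $\Sigma$, write $m=\min\{\tau,\tau'\}$ and $\delta=\min\{1,|z-z'|\}$. Note that
\begin{equation}\label{eq:chord}
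|X(z)-X(z')|\le CmT(m)\,\delta,\qquad |X(z)-X(z')|\le CT(\tau)\,\delta\quad\text{if }|z-z'|\le1 .
\end{equation}
The amount by which the data $(U,p)$ are concave is measured by
\[D(z,z')=U(z)+\langle p(z),X(z')-X(z)\rangle-U(z').\]

\begin{prop}\label{prop:gap}
For $\tau_0$ large and all $z,z'\in\Sigma$, we have $D(z,z')\ge c\,T(m)\,m^{-7/6}\delta^2$.
\end{prop}
\begin{proof}
\textbf{Step 1: The infinitesimal inequality.} Consider the bilinear form
\[Q(\zeta,\zeta')=-\langle dp(\zeta),dX(\zeta')\rangle/T .\]
It is symmetric, because $X^*p$ is closed. We compute it on $r=0$, where $X_\tau=-TV$ and $X_r=T\be$. By homogeneity, the fiberwise Hessian of $F$ at $V$ annihilates $V$. Hence
\begin{equation}\label{eq:Qtautau}
Q(\partial_\tau,\partial_\tau)=\langle p_\tau,V\rangle=\lambda_0'F(V)+O(T),\qquad \lambda_0'=\tfrac16\tau^{-7/6}.
\end{equation}
By \eqref{eq:taylorF}, $\langle P,\be\rangle=O(\theta)$. Using $V_\tau=\theta\ba'+\theta'\ba$ and $\ba'\perp\be$, we get
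\begin{equation}\label{eq:Qtaur}
-Q(\partial_\tau,\partial_r)=\langle p_\tau,\be\rangle=\lambda_0'\langle P,\be\rangle+\lambda_0\,D^2f(\theta\ba)(V_\tau,\be)+O(\tau T)=O(\theta^2).
\end{equation}
By symmetry, $\langle p_r,V\rangle=O(\theta^2)$. Since $\langle p_r,V\rangle=\lambda_rF(V)+O(T)$, this gives $\lambda_r=O(\theta^2)$. Finally, $V_r=-(\be'+b\be)$, and therefore
\begin{equation}\label{eq:Qrr}
\begin{aligned}
Q(\partial_r,\partial_r)=-\langle p_r,\be\rangle&=\lambda_0\,D^2f(\theta\ba)(\be'+b\be,\be)+O(\theta^2)\\
&=\lambda_0(\theta k+b)+O(\theta^2)=\lambda_0\sigma\theta+O(\theta^2).
\end{aligned}
\end{equation}
As $\theta^2=o(\tau^{-7/6})$ and $\theta\ge\tau^{-7/6}$, we conclude that $Q(\zeta,\zeta)\ge c\tau^{-7/6}|\zeta|^2$ on $r=0$. The same holds on $\Sigma$, since $Q$ has bounded derivatives.

\smallskip\noindent\textbf{Step 2: Nearby points.} Suppose $|\tau-\tau'|\le m^{-2}$, and put $\zeta=z'-z$. Then $|\zeta|\le2m^{-2}$, and
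\[D(z,z')=\int_0^1\langle p(z)-p(z+s\zeta),dX_{z+s\zeta}(\zeta)\rangle\,ds=T(\tau)\big(\tfrac12Q_z(\zeta,\zeta)+O(|\zeta|^3)\big).\]
The claim follows from Step 1.

\smallskip\noindent\textbf{Step 3: Points of the central curve.} Suppose $r=r'=0$, and drop $r$ from the notation. Then
\[D(z,z')=\int_\tau^{\tau'}T(\varsigma)\,\langle p(\varsigma)-p(\tau),V(\varsigma)\rangle\,d\varsigma,\]
and
\begin{multline*}
\langle p(\varsigma)-p(\tau),V(\varsigma)\rangle=\big(\lambda_0(\varsigma)-\lambda_0(\tau)\big)F(V(\varsigma))\\
+\lambda_0(\tau)\big(F(V(\varsigma))-\langle P(\tau),V(\varsigma)\rangle\big).
\end{multline*}
Put $m_1=\min\{\tau,\varsigma\}$ and $\delta_1=\min\{1,|\tau-\varsigma|\}$. The first term has the sign of $\varsigma-\tau$, and its absolute value is at least $cm_1^{-7/6}\delta_1$. The second term is
\[O\big(|V(\varsigma)-V(\tau)|^2+|X(\varsigma)-X(\tau)|\big)=O\big(\theta(m_1)^2\delta_1\big),\]
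which is of smaller order. So the whole expression has the sign of $\varsigma-\tau$, and its absolute value is at least $cm_1^{-7/6}\delta_1$. Keeping only the part of the integral over $[m,m+\delta/2]$ proves the claim.

\smallskip\noindent\textbf{Step 4: Distant points.} Suppose $|\tau-\tau'|\ge m^{-2}$. Then $\delta$ is comparable to $\min\{1,|\tau-\tau'|\}$. Replacing $r$ and $r'$ by $0$ changes the values of $U$ and $X$ by $O(T(m)m^{-7})$, and $p(z)$ by $O(m^{-7})$. By \eqref{eq:chord}, it changes $D$ by $O(T(m)m^{-6})$. This is negligible against the lower bound of Step 3, which is at least $cT(m)m^{-31/6}$.
\end{proof}

We add a point $\infty$ to $\Sigma$, with $X(\infty)=x_0$, $U(\infty)=0$ and $p(\infty)=\frac12\Leg(\bv_0)$. Then $X$, $U$ and $p$ are continuous on the compact set $\Sigma\cup\{\infty\}$. \autoref{prop:gap} remains true in the limit, with $\delta=1$.

Let $\Sigma_0=\{\tau\ge\tau_0+1,\ |r|\le\frac12\tau^{-7}\}$. By \eqref{eq:epsilon}, for $\tau_0$ large and $|\mu|\le1$, the curve $r=\mu\varepsilon/T$, $\tau\ge\tau_0+1$, lies in $\Sigma_0$. Traverse its image under $X$ in the direction of decreasing $\tau$, with speed $\lambda$. Since $T$ is integrable and $\lambda\ge\frac14$, we obtain curves
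\[\gamma_\mu:[0,t_0]\to X(\Sigma_0)\cup\{x_0\},\qquad\gamma_\mu(0)=x_0,\]
whose images are pairwise disjoint apart from $x_0$. By \eqref{eq:trajectories}, the velocity at $X(z)$ is $\lambda V/F(V)$, whose Legendre transform is $p(z)$. This proves the following.

\begin{lemma}\label{lemma:criterion}
If a locally semiconcave function $u$ satisfies $p(z)\in D^+u(X(z))$ for all $z\in\Sigma_0$, then all the curves $\gamma_\mu$ are gradient curves of $u$. \qed
\end{lemma}

\subsection{Nonuniqueness for Concave Functions}
We use the following extension theorem of Azagra and Mudarra \cite{AM17}, stated for concave functions. Let $K\subset\R^n$ be compact, and let $U:K\to\R$ and $p:K\to(\R^n)^*$ be continuous. Suppose that $U(y)\le U(x)+\langle p(x),y-x\rangle$ for all $x,y\in K$, and that equality implies $p(x)=p(y)$. Then $U$ extends to a concave function $u\in C^1(\R^n)$ with $du=p$ on $K$.

\begin{thm}\label{thm:concave}
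Suppose $n\ge3$ and $F$ is not a Randers metric. Then there is a $C^1$ function, defined and concave in a chart, which has a continuum of gradient curves issuing from one point. On a Minkowski space, the function is defined and concave everywhere.
\end{thm}
\begin{proof}
By \autoref{prop:gap}, the extension theorem applies to $K=X(\Sigma\cup\{\infty\})$. Now use \autoref{lemma:criterion}.
\end{proof}

Together with \autoref{thm:uniqueness}, this proves \autoref{thmA:classification}.

\subsection{Nonuniqueness on the Cut Locus}\label{subsec:cut}
We now assume $n\ge4$, and realize the ribbon inside the separating set of a smooth hypersurface. The hypersurface will be a perturbation of a small sphere around $x_0$.

Let $\mathbb S\subset T^*_{x_0}M$ be the unit cosphere. Fix $R>0$ small, independently of $\tau_0$. For $\xi\in\mathbb S$, let $y(\xi)$ be the starting point of the unit-speed geodesic of length $2R$ that arrives at $x_0$ with velocity $\Leg^{-1}(\xi)$. The function
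\[B(\xi,x)=d(y(\xi),x)-2R\]
is smooth for $d(x,x_0)<2R$, and satisfies
\[B(\xi,x_0)=0,\qquad d_xB(\xi,x_0)=\xi,\qquad F^*(d_xB)=1 .\]
For $x$ near $x_0$, the map $\xi\mapsto d_xB(\xi,x)$ is therefore a diffeomorphism onto the unit cosphere at $x$.

\begin{lemma}\label{lemma:hypersurface}
Let $\psi\in C^\infty(\mathbb S)$ be sufficiently small in $C^2$. Then there is a smoothly embedded $(n-1)$-sphere $N$ such that, for $x$ near $x_0$,
\[d(N,x)=R+\min_{\xi\in\mathbb S}\big(B(\xi,x)+\psi(\xi)\big).\]
For each minimizing $\xi$, the covector $d_xB(\xi,x)$ lies in $D^+d(N,\cdot)(x)$, and is the Legendre transform of the terminal velocity of an $N$-segment to $x$. The neighborhood of $x_0$ does not depend on $\psi$.
\end{lemma}
\begin{proof}
Put $w(x)=\min_\xi\big(d(y(\xi),x)+\psi(\xi)\big)$, so that $w(x)\le w(x')+d(x',x)$. Consider the shell $\mathcal A=\{R/2\le d(\cdot,x_0)\le3R/2\}$.

Suppose first that $\psi=0$. For $x\in\mathcal A$, the minimum is attained only at the $\xi$ whose geodesic passes through $x$. That geodesic still minimizes the distance from the sphere $y(\mathbb S)$ beyond $x$. So $x$ is not a focal point along it, which means that the minimum is nondegenerate.

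By the implicit function theorem, for small $\psi$ the function $w$ is smooth on $\mathcal A$, and $C^1$-close to $2R-d(\cdot,x_0)$. Hence $N=\mathcal A\cap\{w=R\}$ is a smooth sphere that separates the two boundary components of $\mathcal A$.

Let $d(x,x_0)<R/2$. Clearly $d(N,x)\ge w(x)-R$. If $\xi$ is minimizing, then $w$ increases at unit rate along the minimizer from $y(\xi)$ to $x$. This geodesic crosses $N$, and its final part is an $N$-segment of length $w(x)-R$. Lastly, $R+B(\xi,\cdot)+\psi(\xi)$ touches $d(N,\cdot)$ from above at $x$.
\end{proof}

For $z\in\Sigma$, define a function on $\mathbb S$ by
\[\phi_z(\xi)=U(z)-B(\xi,X(z)).\]
The minimum in \autoref{lemma:hypersurface} equals $U(z)$ at $X(z)$ exactly when $\psi$ touches $\phi_z$ from above. The next proposition provides such a $\psi$. Its smoothness comes from the fact that $T$ decays faster than every power of $\tau$.

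\begin{prop}\label{prop:majorant}
For $\tau_0$ large, there is $\psi\in C^\infty(\mathbb S)$ with the following properties.
\begin{enumerate}
\item $\psi\ge\phi_z$ for all $z\in\Sigma$.
\item If $z\in\Sigma_0$ and $d_xB(\xi,X(z))|_E=p(z)|_E$, then $\psi(\xi)=\phi_z(\xi)$.
\item $\psi\ge0$, and $\psi$ vanishes on $Z=\{\xi\in\mathbb S:\xi|_E=p(\infty)|_E\}$.
\item $\psi\to0$ in $C^\infty$ as $\tau_0\to\infty$.
\end{enumerate}
\end{prop}
\begin{proof}
Expand $B(\xi,\cdot)$ at $X(z)$. By \eqref{eq:chord} and \autoref{prop:gap}, the quadratic remainder is at most $\frac12D(z,z')$ in absolute value. So
\begin{equation}\label{eq:comparePhi}
\phi_z(\xi)-\phi_{z'}(\xi)\ge\tfrac12D(z,z')+\big\langle d_xB(\xi,X(z))-p(z),\,X(z')-X(z)\big\rangle .
\end{equation}
Here only the restriction of the covector to $E$ matters. Put $q(\xi)=(\xi-p(\infty))|_E$, so that $Z=q^{-1}(0)$.

\smallskip\noindent\textbf{Step 1: A crude majorant.} Letting $z\to\infty$ in \eqref{eq:comparePhi}, and renaming $z'$, we get
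\[\phi_z(\xi)\le T(\tau)\big(C\tau|q(\xi)|-c\tau^{-7/6}\big).\]
Thus $\phi_z(\xi)>0$ forces $q\ne0$ and $\tau\ge c|q|^{-6/13}$. In that case,
\[\phi_z(\xi)\le C\tau e^{-\tau^{1/4}}\le Ce^{-\tau_0^{1/4}/4}\exp\big(-c|q|^{-3/26}\big).\]
As $\frac3{26}>\frac1{10}$, for a suitable constant $C$ the smooth function
\[\psi_0=Ce^{-\tau_0^{1/4}/4}\exp\big(-|q|^{-1/10}\big),\]
extended by zero on $Z$, satisfies $\psi_0\ge\phi_z$ for all $z\in\Sigma$.

\smallskip\noindent\textbf{Step 2: Coordinates near the contact set.} Let $\nu(\tau)=g_{\bv_0}(\be(\tau),\cdot)|_E$, and
\[\mathcal U=\{(\tau,r,s):\tau>\tau_0,\ |r|<\tau^{-7},\ |s|<\tau^{-7}\}.\]
For $\xi\in\mathbb S$, define $\Psi_\xi:\mathcal U\to E^*$ by
\[\Psi_\xi(z,s)=p(z)|_E+s\nu(\tau)-\big(d_xB(\xi,X(z))-\xi\big)\big|_E .\]
The last term, and each of its derivatives in $(z,\xi)$, is $O(\tau T)$. At $r=s=0$, evaluate the covectors $p_\tau,p_r,\nu$ on the basis $V,\be,\be'$ of $E$. By \eqref{eq:taylorF} and \eqref{eq:Qtautau}--\eqref{eq:Qrr}, we get the matrix
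\[\begin{pmatrix}\lambda_0'F(V)+O(T)&O(\theta^2)&O(\theta)\\ O(\theta^2)&O(\theta)&-\lambda_0+O(\theta)\\ O(\theta)&1&0\end{pmatrix}.\]
Its determinant is $\lambda_0\lambda_0'(1+o(1))+O(\theta^3)\ge c\tau^{-7/6}$. Since $\Psi_\xi$ has bounded derivatives, it follows that $\|(d\Psi_\xi)^{-1}\|\le C\tau^{7/6}$ on $\mathcal U$.

The map $\Psi_\xi$ is also injective. Indeed, with respect to the dual of the norm $F(x_0,\cdot)|_E$, the norm of $\Psi_\xi(z,s)$ is $\lambda_0(\tau)+O(\tau^{-7})$. So two points with the same image are within $Cm^{-5}$ of each other. On a ball of that size, $d\Psi_\xi$ varies by $O(m^{-5})=o(m^{-7/6})$, and hence the two points coincide.

Let $\mathcal O$ be the open set of those $\xi$ for which $\xi|_E\in\Psi_\xi(\mathcal U)$. For $\xi\in\mathcal O$, there is thus a unique $(z,s)\in\mathcal U$ with
\begin{equation}\label{eq:tube}
d_xB(\xi,X(z))|_E=p(z)|_E+s\nu(\tau).
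\end{equation}
By the implicit function theorem, $(z,s)$ is a smooth function of $\xi$, and each of its derivatives is bounded by a power of $\tau$. On $\mathcal O$, the quantity $|q(\xi)|$ is comparable to $\tau^{-1/6}$.

\smallskip\noindent\textbf{Step 3: A sharp majorant.} For $\xi\in\mathcal O$, with $(z,s)$ as in \eqref{eq:tube}, put
\[\psi_1(\xi)=\phi_z(\xi)+\tau^2T(\tau)s^2 .\]
For any $z'\in\Sigma$, \eqref{eq:comparePhi} and \autoref{prop:gap} give
\[\psi_1(\xi)-\phi_{z'}(\xi)\ge cT(m)m^{-7/6}\delta^2-|s|\,|X(z')-X(z)|+\tau^2T(\tau)s^2 .\]
If $|z-z'|\le1$, then the middle term is at most $CT(\tau)|s|\delta$ in absolute value, and the other two terms absorb it by the arithmetic--geometric mean inequality. If $|z-z'|\ge1$, then it is at most $Cm^{-6}T(m)$, and the first term absorbs it. Hence $\psi_1\ge\phi_{z'}$ on $\mathcal O$.

\smallskip\noindent\textbf{Step 4: Gluing.} Fix smooth functions $\chi_0,\chi_1:\R\to[0,1]$. Let $\chi_0$ equal $1$ on $[-\frac12,\frac12]$ and have support in $(-1,1)$. Let $\chi_1$ vanish on $(-\infty,\frac12]$ and equal $1$ on $[1,\infty)$. On $\mathcal O$, put
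\[\chi=\chi_0(\tau^7r)\,\chi_0(\tau^7s)\,\chi_1(\tau-\tau_0),\]
and extend it by zero. This function is smooth on $\mathbb S\setminus Z$. Define
\[\psi=\chi\psi_1+(1-\chi)\psi_0 .\]
Property (1) follows from Steps 1 and 3. In the situation of (2), the pair $(z,0)$ solves \eqref{eq:tube}, so $\chi(\xi)=1$ and $\psi(\xi)=\phi_z(\xi)$. Letting $z\to\infty$ in (1) gives $\psi\ge0$, and $\psi=\psi_0=0$ on $Z$.

Finally, each derivative of $\chi\psi_1$ is bounded by $T(\tau)$ times a power of $\tau$. Each derivative of $\chi\psi_0$ is bounded by $e^{-\tau_0^{1/4}/4}\exp(-c\tau^{1/60})$ times a power of $\tau$. These bounds decay faster than every power of $|q|$, so $\psi$ is smooth across $Z$. They also tend to zero uniformly as $\tau_0\to\infty$, which proves (4).
\end{proof}

We are now ready for the main theorem.

\begin{thm}\label{thm:cutLocus}
Suppose $n\ge4$ and $F$ is not a Randers metric. Then there is a smoothly embedded $(n-1)$-sphere $N\subset M$ such that all the curves $\gamma_\mu$, $|\mu|\le1$, lie in $\Se(N)$ and are gradient curves of $d(N,\cdot)$.
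\end{thm}
\begin{proof}
Take $\tau_0$ so large that \autoref{lemma:hypersurface} applies to the function $\psi$ of \autoref{prop:majorant}, on a neighborhood containing the ribbon. Let $N$ be the resulting sphere.

Fix $z\in\Sigma_0$. We have $F^*(p(z))=\lambda(z)<1$. Since $n\ge4$, there is an affine line through $p(z)$ in $T^*_{X(z)}M$ along which the restriction to $E$ is constant. It meets the unit cosphere at two points $\eta_\pm$, with $p(z)$ between them. Write $\eta_\pm=d_xB(\xi_\pm,X(z))$.

By (1) and (2) of \autoref{prop:majorant}, both $\xi_+$ and $\xi_-$ minimize $B(\cdot,X(z))+\psi$. So, by \autoref{lemma:hypersurface}, two distinct $N$-segments end at $X(z)$, and $\eta_\pm\in D^+d(N,\cdot)(X(z))$. The superdifferential is convex, and hence contains $p(z)$. By \autoref{lemma:criterion}, each $\gamma_\mu$ is a gradient curve.

The same argument with the covector $p(\infty)$ shows that $Z$ has at least two points. By (3) of \autoref{prop:majorant}, they minimize $B(\cdot,x_0)+\psi$. Thus $x_0\in\Se(N)$ as well.
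\end{proof}

\begin{remark}
The sphere $N$ can be taken arbitrarily small, and arbitrarily $C^\infty$-close to a backward metric sphere around $x_0$. No curvature or topology of $M$ is involved. For instance, the theorem applies to every reversible, non-Euclidean Minkowski norm on $\R^4$, with $N$ a strongly convex hypersurface.
\end{remark}

\subsection{Singular Characteristics of Hamilton--Jacobi Equations}
Let $\mathcal H(p)$ be a \emph{Tonelli Hamiltonian} on $\R^n$, that is, a smooth superlinear function with positive definite Hessian. Let $u$ be a viscosity solution of $\partial_tu+\mathcal H(d_xu)=0$. Following \cite{KS16}, a \emph{strict characteristic} is a Lipschitz curve $x(t)$ whose right derivative is always $d\mathcal H(p)$, where $(p_0,p)$ minimizes $p_0+\mathcal H(p)$ over $D^+u(t,x(t))$. It is \emph{singular} if $u$ is not differentiable at any of its points.

\begin{thm}\label{thm:HJ}
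For each $n\ge4$, there are a Tonelli Hamiltonian $\mathcal H$ on $\R^n$ and a smooth Lipschitz function $u_0$, such that the viscosity solution with $u(0,\cdot)=u_0$ has a continuum of strict singular characteristics issuing from one point.
\end{thm}
\begin{proof}
Let $F$ be a Minkowski norm on $\R^n$ that is not a Randers norm. Choose a Tonelli Hamiltonian $\mathcal H$ that agrees with $H$ on $\{F^*\ge\frac18\}$. A regularized maximum of $H$ and $\epsilon(1+|p|^2)$, with $\epsilon$ small, will do. Its Lagrangian $\mathcal L$ satisfies $\mathcal L\ge F-\frac12$, with equality on unit vectors.

Let $N$ be as in \autoref{thm:cutLocus}, and let $w$ be the function in the proof of \autoref{lemma:hypersurface}. It is Lipschitz on $\R^n$, and smooth near $N$. Choose a smooth Lipschitz function $u_0\ge w$ that equals $w$ near $N$. By the Hopf--Lax formula,
\[u(t,x)=\min_y\Big(u_0(y)+t\,\mathcal L\Big(\frac{x-y}t\Big)\Big)\ge w(x)-\frac t2 .\]
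For $(t,x)$ near $(R,x_0)$, equality holds. To see this, take $y$ at distance $t$ before $x$ on the line of an $N$-segment ending at $x$. This point is near $N$, and $w(x)=w(y)+t$.

Hence $u(t,x)=d(N,x)+R-t/2$ near $(R,x_0)$. The covectors $p(z)$ have norm at least $\frac14$, so $\mathcal H=H$ near them. By convexity, they minimize $\mathcal H$ as well as $H$ on the superdifferentials of $d(N,\cdot)$. By \autoref{prop:basic} (2), the curves $t\mapsto\gamma_\mu(t-R)$ are strict characteristics for $t\ge R$ close to $R$. They are singular, since they lie in $\Se(N)$.
\end{proof}

\end{document}
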